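\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ex}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\G}{\varGamma}
\newcommand{\tr}{{}^t}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Circuit matrices of a system of rank $p^m$]
{The circuit matrices of a hypergeometric system of rank $p^m$
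from a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric system, Monodromy representation, Meijer $G$-function}
\subjclass[2020]{33C70, 33C60, 32S40}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Kaneko, Matsumoto, Ohara and Terasoma
for the circuit matrices of the hypergeometric system $\cF_C^{p,m}(a,B)$.
We show that $p^m$ branches of one integral of a product of $G$-functions form
a fundamental system of solutions. All of them but one are holomorphic at the
singular point in question, and a change of variable in the integral gives the
continuation of the remaining one. The proof uses no twisted homology, no
relations in the fundamental group and no induction on $m$. It also establishes
the two properties of the vanishing cycle which the original proof assumes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

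\subsection{The system and the result of \cite{KMOT2}}
Fix integers $p\ge2$ and $m\ge1$, a vector $a=\tr(a_1,\dots,a_p)\in\C^p$, and a
complex $p\times m$ matrix $B=(b_{j,k})$ with $b_{p,k}=1$ for all $k$.
Kaneko, Matsumoto, Ohara and Terasoma \cite{KMOT1} consider the series
\[
F_C^{p,m}(a,B;x)=\sum_{n\in\N^m}
\frac{\prod_{i=1}^p(a_i,n_1+\cdots+n_m)}
{\prod_{k=1}^m\prod_{j=1}^p(b_{j,k},n_k)}\,x_1^{n_1}\cdots x_m^{n_m},
\]
which converges for $\sum_k|x_k|^{1/p}<1$, and the system $\cF_C^{p,m}(a,B)$
of the differential equations
\[
\prod_{j=1}^p(b_{j,k}-1+\theta_k)F
=x_k\prod_{i=1}^p(a_i+\theta_1+\cdots+\theta_m)F\qquad(1\le k\le m),
\]
where $\theta_k=x_k\,\partial/\partial x_k$.
With $\ex(z)=\exp(2\pi\I z)$ and $J=(j_1,\dots,j_m)\in\{1,\dots,p\}^m$, we put
\begin{gather*}
\alpha_i=\ex(a_i),\qquad \beta_{j,k}=\ex(b_{j,k}),\qquad \mu_{j,k}=1-b_{j,k},\\
\mu_J=\sum_{k}\mu_{j_k,k},\qquad \beta_J=\prod_k\beta_{j_k,k}=\ex(-\mu_J).
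\end{gather*}
Throughout we impose the non-integrality conditions of \cite{KMOT1,KMOT2}:
\begin{equation}\label{eq:nonint}
\alpha_i\ne\beta_J\ \text{ for all }i,J,\qquad
\beta_{j,k}\ne\beta_{j',k}\ \text{ for all }k\text{ and }j\ne j'.
\end{equation}

\begin{fact}[{\cite[\S\S4--5]{KMOT1}; see also \cite{MO}}]\label{fact:rank}
The solutions to $\cF_C^{p,m}(a,B)$ form a local system of rank $p^m$ on
$X=\{x\in\C^m\mid x_1\cdots x_mR(x)\ne0\}$, where
\[
R(x)=\prod_{\zeta_1^p=\cdots=\zeta_m^p=1}
\big(1-\zeta_1x_1^{1/p}-\cdots-\zeta_mx_m^{1/p}\big).
\]
Near the origin, a basis is given by the functions
\[
\Phi_J=\Big(\prod_k x_k^{\mu_{j_k,k}}\Big)
F_C^{p,m}\big((a_i+\mu_J)_i,\,(b_{j,k}+\mu_{j_k,k})_{j,k};\,x\big).
\]
\end{fact}

The main theorem of the sequel \cite[Theorem 4.4]{KMOT2} gives the circuit
matrices $M_0,\dots,M_m$ along loops $\rho_0,\dots,\rho_m$ in $X$, which we
recall in \S\ref{subsec:loops}. The matrices $M_1,\dots,M_m$ are diagonal, and
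the content of the theorem is the formula for $M_0$. It is proved there by
induction on $m$, by means of relations in $\pi_1(X)$ and the intersection form
on twisted homology groups. That proof assumes that $M_0-I_{p^m}$ has rank one
and that a vector spanning its image has no zero component. These two
statements are deferred to a third paper, which to our knowledge has not
appeared.

In this paper we prove the theorem, together with these two statements, by a
direct computation (Theorem \ref{th:main}). For suitable constant multiples
$F_J$ of $\Phi_J$, the continuation along $\rho_0$ adds one and the same
solution to every $F_J$:
\[
F_J\longmapsto F_J+\kappa\sum_{J'}h_{J'}F_{J'},
\]
with $\kappa$ and $h_J$ as in Definition \ref{def:h}. Fact \ref{fact:rank},
which is needed to define the circuit matrices, is the only result on the
system that we quote. The other tools are Stirling's formula and the two
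classical formulas in Fact \ref{fact:G}. That $\rho_0,\dots,\rho_m$ generate
$\pi_1(X)$ is a separate result \cite[Theorem 2.9]{KMOT2}, which we neither use
nor reprove.

Several special cases were known before \cite{KMOT2}. For $m=1$ see
\cite{BH,Ma}, for $(p,m)=(2,2)$ see \cite{Ka,T}, and for $(p,m)=(3,2)$ see
\cite{KMO}. Lauricella's $F_C$, which is the case $p=2$, is treated in
\cite{Go} by twisted homology and in \cite{Ma} by induction on $m$.

The method closest to ours is that of Mellin--Barnes integrals. For $m=1$, our
basis is essentially the Mellin--Barnes basis of \cite{Be,Mo}; see also
\cite{GM}. The passage to the series solutions by a Vandermonde matrix, and the
annihilation of an integral by a polynomial in the shift of the argument, are
found in \cite[\S2]{Mo}. Beukers \cite{Be} computes monodromy in several
variables when convergent Mellin--Barnes integrals give a basis, and he points
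out that $F_C$ does not seem to have such a basis. We avoid this obstacle by
using a one-fold integral in place of the $m$-fold one. For $p=2$ it is an
integral of a product of Bessel functions, of a type which goes back to Bailey
\cite{Bai} and is familiar for sunrise Feynman diagrams \cite[Appendix B]{KK}.
What we add is that the growth of its integrand determines $M_0$.

\subsection{Outline of this paper}
In \S\ref{sec:G} we estimate Meijer's function $G=G^{p,0}_{0,p}$. In
\S\ref{sec:monodromy} we form the integral
\[
W(y)=\int_0^\infty G(a;u)\,G_1(y_1u)\cdots G_m(y_mu)\,\frac{du}{u},
\]
where $G_k$ is a $G$-function attached to the $k$-th column of $B$, and we
obtain a basis of solutions from $p^m$ choices of the arguments of
$y_1,\dots,y_m$. For all choices but one, the integral still converges at the
point encircled by $\rho_0$, so that $\rho_0$ fixes the solution. For the last
choice, we rescale $u$ so that the rotation of $y$ falls on the factor
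$G(a;\cdot)$, and use a linear relation among $p+1$ branches of this factor.
In \S\ref{sec:explicit} we rewrite the result in the basis of series solutions.

\subsection{Notations}
We write $[p]=\{1,\dots,p\}$ and $\N=\{0,1,\dots\}$. Unless stated otherwise,
$i,j$ run over $[p]$, $k$ over $[m]$, and $J$ over $[p]^m$. Arguments of
multivalued functions are points of the Riemann surface of the logarithm. In
particular, $\ex(w)t$ is the point whose logarithm is $\log t+2\pi\I w$.
Positive numbers have argument $0$. The column vector of size $p^m$ with all
entries $1$ is denoted by $\one$.

\section{The $G$-function}\label{sec:G}

For $c\in\C^p$ and $t>0$, Meijer's function $G^{p,0}_{0,p}$ is
\begin{equation}\label{eq:G}
G(c;t)=\frac1{2\pi\I}\int_{\Re s=\sigma}\prod_i\G(c_i+s)\,t^{-s}\,ds,
\qquad \sigma>-\min_i\Re c_i,
\end{equation}
where the line is oriented upwards. Mellin inversion and the summation of
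residues give the following formulas.

\begin{fact}[{\cite[Chapter V]{Lu}, \cite[\S16.17]{DLMF}}]\label{fact:G}
If $\Re(c_i+s)>0$ for all $i$, then
\begin{equation}\label{eq:mellin}
\int_0^\infty G(c;t)\,t^s\,\frac{dt}{t}=\prod_i\G(c_i+s).
\end{equation}
If $c_1,\dots,c_p$ are distinct modulo $\Z$, then
\begin{equation}\label{eq:series}
G(c;t)=\sum_j\Big(\prod_{i\ne j}\frac{\pi}{\sin\pi(c_i-c_j)}\Big)
\sum_{n\in\N}\frac{(-1)^{pn}\,t^{c_j+n}}{\prod_i\G(1+c_j-c_i+n)}.
\end{equation}
\end{fact}

The estimates at infinity in the next lemma are weak forms of the asymptotic
expansions of Barnes \cite{Bar}. We prove what we need.

\begin{lemma}\label{lem:G}
For any $c\in\C^p$, $G(c;t)$ extends to an entire function of $\log t$.
It has the following properties, where $\eta>0$ is arbitrary.
\begin{enumerate}
\item As $t\to+\infty$, it is $O\big(\exp(-(p-\eta)t^{1/p})\big)$.
\item As $t\to\infty$ with $\arg t$ bounded, it is
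$O\big(\exp((p+\eta)|t|^{1/p})\big)$. On a closed subsector of
$|\arg t|<p\pi$, we may replace $p+\eta$ by a constant smaller than $p$.
\item As $t\to0$ with $\arg t$ bounded, it is $O(|t|^{\gamma})$ for every
$\gamma<\min_i\Re c_i$.
\item If $\prod_i(\ex(c_i)-T)=\sum_{\nu=0}^pP_\nu T^\nu$, then
$\sum_{\nu=0}^pP_\nu\,G(c;\ex(\nu)t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=|t|^{1/p}$ and $\phi=|\arg t|/p$. The letters $A$ and $C$ stand for
constants independent of $s$ and $t$.

\smallskip\noindent
(1) For $\Re z\ge1$, we have
\[
|\G(z)|=\Big|\frac{\G(z+2)}{z(z+1)}\Big|\le\frac{\G(\Re z+2)}{1+(\Im z)^2}.
\]
Taking $\sigma=\tau$ in \eqref{eq:G} and using Stirling's formula, we obtain
\[
G(c;t)=O\Big(\tau^{-p\tau}\prod_i\G(\tau+\Re c_i+2)\Big)=O(\tau^Ae^{-p\tau}).
\]

\smallskip\noindent
(2) For large $|s|$, with $\psi=|\arg s|$ bounded away from $\pi$, Stirling's
formula bounds the integrand of \eqref{eq:G} by $C|s|^Ae^{pE}$, where
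\[
E=|s|\cos\psi\cdot\log\frac{|s|}{e\tau}-|s|\sin\psi\cdot(\psi-\phi).
\]
For $t>0$, this bound allows us to bend the line of integration into a path $L$
which has all poles on its left and, outside a compact set, follows the two
rays $\arg s=\pm\psi$, for any fixed $\psi\in(\pi/2,\pi)$.

Now let $t$ be arbitrary. On the two rays, put
\[
n=-\Re s,\qquad N=\tau\exp\big((\phi-\psi)|\tan\psi|\big).
\]
Since $0<n\le|s|$ and $1+\log y\le y$, we have for every $q>1$
\[
E\le n\log\frac{eN}{n}\le qN-n\log q .
\]
Thus the integral over $L$ is entire in $\log t$ and continuous in $c$. For
bounded $\phi$ and $t\to\infty$ it is $O(e^{pqN})$, because the compact part of
$L$ contributes at most a power of $|t|$. Taking $\psi$ near $\pi$ and $q$ near
$1$ gives the first bound. If $\phi\le\phi_0<\pi$, take $\psi>\phi_0$. Then
$N/\tau$ is bounded by a constant smaller than $1$, and $q$ near $1$ gives the
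second bound.

\smallskip\noindent
(3) Choose $L$ in the half plane $\Re s\le-\gamma$. On $L$ we then have
$|t|^{-\Re s}\le|t|^\gamma$ for $|t|\le1$.

\smallskip\noindent
(4) The substitution $t\mapsto\ex(1)t$ multiplies the $j$-th term of
\eqref{eq:series} by $\ex(c_j)$. This proves the relation when the $c_i$ are
distinct modulo $\Z$, and the general case follows by continuity in $c$.
\end{proof}

\section{Monodromy representation}\label{sec:monodromy}

\subsection{The loops and the series solutions}\label{subsec:loops}
We take the base point $\dot x=(\varepsilon^p,\dots,\varepsilon^p)$ with a
small $\varepsilon>0$, and put $\dot\xi=(m^{-p},\dots,m^{-p})$, which is a zero
of $R$. The loops of \cite[\S2.2]{KMOT2} are as follows. Along $\rho_k$
$(1\le k\le m)$, the coordinate $x_k$ turns once positively around $0$, and the
others are fixed. The loop $\rho_0$ lies in the complex line $x_1=\cdots=x_m$.
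It follows the real segment from $\dot x$ towards $\dot\xi$, turns once
positively around $\dot\xi$ on a small circle, and returns. Let $\cM_k$ be the
analytic continuation along $\rho_k$, acting on the solutions near $\dot x$.

We normalize the series solutions by
\begin{equation}\label{eq:F}
F_J=\frac{\prod_i\G(a_i+\mu_J)}{\prod_{j,k}\G(b_{j,k}+\mu_{j_k,k})}\,\Phi_J
=\sum_{s}\frac{\prod_i\G(a_i+s_1+\cdots+s_m)}{\prod_{j,k}\G(b_{j,k}+s_k)}\,x^s,
\end{equation}
where $x^s=\prod_kx_k^{s_k}$ and $s_k$ runs over $\mu_{j_k,k}+\N$. By
\eqref{eq:nonint}, the constant in front of $\Phi_J$ is finite and non-zero.
Clearly
\begin{equation}\label{eq:Mk}
\cM_kF_J=\beta_{j_k,k}^{-1}F_J\qquad(1\le k\le m).
\end{equation}

The operator $a_i+\theta_1+\cdots+\theta_m$ commutes with analytic
continuation, and it takes $F_J$ to the same series with $a_i+1$ in place of
$a_i$. Hence the matrix of $\cM_0$ in the basis $\{F_J\}$ is unchanged by this
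shift. In the rest of this section we may therefore assume
\begin{equation}\label{eq:pos}
\Re(a_i+\mu_J)>0\quad\text{for all }i,J.
\end{equation}

\subsection{An integral expression of a fundamental system}
We put
\[
d_{j,k}=\frac{1}{-\beta_{j,k}\prod_{i\ne j}(\beta_{i,k}-\beta_{j,k})},\qquad
C_k=(2\pi\I)^{p-1}\,\ex\Big(\frac12\sum_ib_{i,k}\Big),
\]
and $d_J=\prod_kd_{j_k,k}$. The identity
\begin{equation}\label{eq:sin}
2\I\,\sin\pi(z-z')=\frac{\ex(z)-\ex(z')}{\ex((z+z')/2)}
\end{equation}
gives
\begin{equation}\label{eq:d}
\ex\Big(\frac p2\mu_{j,k}\Big)\prod_{i\ne j}\frac{\pi}{\sin\pi(b_{j,k}-b_{i,k})}
=C_k\,d_{j,k}.
\end{equation}
By \eqref{eq:series} and \eqref{eq:d}, the function
$G_k(t)=C_k^{-1}G(\mu_{1,k},\dots,\mu_{p,k};t)$ satisfies, for $\nu\in\Z$,
\begin{equation}\label{eq:Gk}
G_k\big(\ex(\tfrac p2-\nu)t\big)=\sum_jd_{j,k}\,\beta_{j,k}^{\,\nu}
\sum_{s\in\mu_{j,k}+\N}\frac{t^s}{\prod_i\G(b_{i,k}+s)}.
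\end{equation}

\begin{definition}
For $r=(r_1,\dots,r_m)\in\Z^m$, we define
\begin{gather*}
W(y)=\int_0^\infty G(a;u)\prod_kG_k(y_ku)\,\frac{du}{u},\\
U_r(x)=W\big(\ex(\tfrac p2-r_1)x_1,\dots,\ex(\tfrac p2-r_m)x_m\big).
\end{gather*}
\end{definition}

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item The integral $W$ converges and is holomorphic near every point $y$ with
$\sum_k|y_k|^{1/p}<1$. The same holds at a point with $\sum_k|y_k|^{1/p}=1$,
provided that $|\arg y_k|<p\pi$ for at least one $k$.
\item For $\sum_k|x_k|^{1/p}<1$, we have
\begin{equation}\label{eq:U}
U_r=\sum_Jd_J\,\beta_{j_1,1}^{\,r_1}\cdots\beta_{j_m,m}^{\,r_m}\,F_J .
\end{equation}
The functions $U_r$ with $r\in\{0,\dots,p-1\}^m$ form a basis of solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At $u=0$, the integral converges by Lemma \ref{lem:G} (3) and
\eqref{eq:pos}. As $u\to\infty$, Lemma \ref{lem:G} (1), (2) bound the
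integrand, locally uniformly in $y$, by a constant times
\[
\exp\Big(\big(-p+\eta+\textstyle\sum_k\sigma_k|y_k|^{1/p}\big)u^{1/p}\Big).
\]
Here $\sigma_k=p+\eta$ in general, and $\sigma_k$ is a fixed number smaller
than $p$ if $|\arg y_k|<p\pi$. In both cases of the statement, the coefficient
of $u^{1/p}$ is negative for small $\eta$.

\smallskip\noindent
(2) Insert \eqref{eq:Gk} and integrate term by term with \eqref{eq:mellin}.
Comparison with \eqref{eq:F} gives \eqref{eq:U}. To justify the interchange,
note that for every $q>1$ the $n$-th coefficient of the inner series in
\eqref{eq:Gk} is $O(q^{pn}/n!^p)$, and that
\[
\sum_{n\in\N}\frac{q^{pn}|t|^n}{n!^p}\le\exp(pq|t|^{1/p}).
\]
So the estimates in (1) also hold for the series of absolute values, when $q$
is near $1$.

The coefficient matrix of \eqref{eq:U} is the Kronecker product of the $m$
matrices $(d_{j,k}\beta_{j,k}^{\,\nu})_{0\le\nu<p,\ j\in[p]}$. Up to the
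non-zero factors $d_{j,k}$, these are Vandermonde matrices, and they are
invertible by \eqref{eq:nonint}.
\end{proof}

\subsection{The circuit transformation along $\rho_0$}
We put
\[
P(T)=\prod_i(\alpha_i-T)=\sum_{\nu=0}^pP_\nu T^\nu,\qquad
Y=\sum_{\nu=0}^pP_\nu\,U_{(\nu,\dots,\nu)},
\]
and abbreviate $U_{(0,\dots,0)}$ to $U_0$.

\begin{theorem}\label{th:M0}
\begin{enumerate}
\item If $r\in\{0,\dots,p-1\}^m$ and $r\ne0$, then $\cM_0U_r=U_r$.
\item We have $\cM_0U_0=U_0-Y/P_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For some $k$ we have $1\le r_k\le p-1$, that is,
$|2\pi(p/2-r_k)|<p\pi$. By Proposition \ref{prop:W} (1), $U_r$ is holomorphic
in a neighborhood of the closed segment from $\dot x$ to $\dot\xi$. Hence it is
unchanged along $\rho_0$.

\smallskip\noindent
(2) Fix $\xi\in\R_{>0}^m$ with $\sum_k\xi_k^{1/p}=1$, and consider
\begin{align*}
f^+(w)&=\int_0^\infty G(a;u)\prod_kG_k(\ex(w)\xi_ku)\,\frac{du}{u}
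=W(\ex(w)\xi),\\
f^-(w)&=\int_0^\infty G(a;\ex(-w)u)\prod_kG_k(\xi_ku)\,\frac{du}{u}.
\end{align*}
By Proposition \ref{prop:W} (1), $f^+$ is holomorphic on the upper half plane
and near the real interval $(-p/2,p/2)$. In $f^-$, the product
$\prod_kG_k(\xi_ku)$ is $O(\exp(-(p-\eta)u^{1/p}))$ by Lemma \ref{lem:G} (1).
So the same estimate, with Lemma \ref{lem:G} (2) now applied to $G(a;\cdot)$,
shows that $f^-$ is holomorphic on the lower half plane and near $(-p/2,p/2)$.
For purely imaginary $w$ near $0$, the substitution $u\mapsto\ex(-w)u$ gives
$f^+(w)=f^-(w)$. Therefore $f^+$ and $f^-$ glue to one holomorphic function $f$
on
\[
\C-\{w\in\R\mid |w|\ge p/2\}.
\]
Put $f_\nu(w)=f(w+p/2-\nu)$ for $0\le\nu\le p$. By the definition of $U_r$, and
by Lemma \ref{lem:G} (4) applied inside $f^-$, we have
\begin{align}
f_\nu(w)&=U_{(\nu,\dots,\nu)}(\ex(w)\xi)&&(\Im w>0),\label{eq:upper}\\
f_0(w)&=-P_0^{-1}\big(P_1f_1(w)+\cdots+P_pf_p(w)\big)&&(\Im w<0).\label{eq:lower}
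\end{align}

Continue $f_0$ positively along a small circle $|w|=\delta$, starting from
$\delta\I$. The circle first crosses the real axis at $-\delta$, where $f_0$ is
holomorphic. In the lower half plane, we rewrite $f_0$ by \eqref{eq:lower}. The
circle then crosses the real axis at $\delta$, where $f_1,\dots,f_p$ are all
holomorphic. So we return with the right hand side of \eqref{eq:lower}, and by
\eqref{eq:upper} this is $(U_0-Y/P_0)(\ex(w)\xi)$.

Join the circle along the imaginary axis to the point $w_0\in\I\,\R_{>0}$ with
$\ex(w_0)\dot\xi=\dot x$. The map $w\mapsto\ex(w)\xi$ takes the resulting loop
to $\rho_0$ (up to homotopy) if $\xi=\dot\xi$, and to a nearby loop if $\xi$ is
near $\dot\xi$. Hence $\cM_0U_0$ and $U_0-Y/P_0$ agree at the points
$\ex(w)\xi$ with $w\in\I\,\R$ near $w_0$ and $\xi$ near $\dot\xi$. These points
fill a neighborhood of $\dot x$ in $\R^m$, so the two holomorphic germs are
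equal.
\end{proof}

\section{Explicit forms of circuit matrices}\label{sec:explicit}

\subsection{Main Theorem}
We return to arbitrary parameters satisfying \eqref{eq:nonint}.

\begin{definition}\label{def:h}
We define non-zero elements of $K=\Q(\alpha_i,\beta_{j,k})$ by
\begin{gather*}
h_J=d_JP(\beta_J)=\frac{\prod_i(\alpha_i-\beta_J)}
{\prod_k\big(-\beta_{j_k,k}\prod_{i\ne j_k}(\beta_{i,k}-\beta_{j_k,k})\big)},\\
\kappa=(-1)^{m-1}\frac{\prod_{j,k}\beta_{j,k}}{\prod_i\alpha_i},\qquad
\lambda=(-1)^{p(m-1)}\kappa,
\end{gather*}
and put $H=\diag(h_J)_J$.
\end{definition}

These $h_J$ and $\lambda$ are those of \cite[\S4.1]{KMOT2}. The basis used
there consists of the functions
\begin{equation}\label{eq:PhiG}
\Phi_J^\G=\prod_{j}\frac{\G(1+e_j)\prod_{k:\,j_k\ne j}\G(b_{j_k,k}-b_{j,k})}
{\G(1-a_j-\mu_J)}\cdot\Phi_J,
\end{equation}
where $e_j=\sum_kb_{j,k}-a_j-m$, which is not an integer by \eqref{eq:nonint}.
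This is the expression in \cite[Proposition 3.4]{KMOT2}, with the entries
$b^*_{j,k}=b_{j,k}+\mu_{j_k,k}$ written out. We take it as the definition of
$\Phi^\G_J$, so that twisted cycles play no role. The circuit matrix $M_k$ is
defined by $\cM_k\Psi=M_k\Psi$ for the column vector $\Psi=\tr(\Phi_J^\G)_J$.
A \emph{reflection vector} is a non-zero row vector in the image of the right
multiplication by $M_0-I_{p^m}$.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item We have $\cM_0F_J=F_J+\kappa\sum_{J'}h_{J'}F_{J'}$ for every $J$.
\item We have $\kappa\sum_Jh_J=\lambda-1$.
\item There is a constant $C\ne0$ such that $\Phi_J^\G=C\,h_JF_J$ for every $J$.
\end{enumerate}
\end{proposition}

We first deduce the main theorem, and prove the proposition in
\S\ref{subsec:proof}.

\begin{theorem}[Main Theorem; cf.\ {\cite[Theorem 4.4]{KMOT2}}]\label{th:main}
Under the conditions \eqref{eq:nonint}, the circuit matrices are
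\begin{equation}\label{eq:main}
M_0=I_{p^m}+\kappa\,H\,\one\,\tr\one,\qquad
M_k=\diag(\beta_{j_k,k}^{-1})_J\quad(1\le k\le m).
\end{equation}
In particular, their entries lie in $K$, the matrix $M_0-I_{p^m}$ has rank one,
and $\det M_0=\lambda$. If $(v_J)_J$ is a reflection vector, then no $v_J$
vanishes, and $V=\diag(v_J)_J$ satisfies
\begin{equation}\label{eq:vcc}
M_0=V^{-1}\Big(I_{p^m}-(1-\lambda)\frac{H}{\sum_Jh_J}\,\one\,\tr\one\Big)V.
\end{equation}
When $\lambda=1$, the quotient $-(1-\lambda)/\sum_Jh_J$ is to be read as
$\kappa$.
\end{theorem}

\begin{proof}
The formula for $M_k$ is \eqref{eq:Mk}. By Proposition \ref{prop:key} (1) and
(3), we have
\[
\cM_0\Phi_J^\G=\Phi_J^\G+\kappa h_J\sum_{J'}\Phi_{J'}^\G,
\]
which is the formula for $M_0$. Since $\kappa h_J\ne0$, the reflection vectors
are the non-zero multiples of $\tr\one$. Thus $V$ is a non-zero scalar matrix.
Now Proposition \ref{prop:key} (2) gives \eqref{eq:vcc} and
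$\det M_0=1+\kappa\sum_Jh_J=\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{subsec:proof}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
The constants in the statements are unchanged by integer shifts of $a$, so we
may assume \eqref{eq:pos}. By \eqref{eq:U}, we have
\[
Y=\sum_Jd_JP(\beta_J)F_J=\sum_Jh_JF_J.
\]
Let $\ell$ be the linear form on solutions with $\ell(F_J)=1$ for all $J$. By
\eqref{eq:U} again,
\[
\ell(U_r)=\prod_k\Big(\sum_jd_{j,k}\beta_{j,k}^{\,r_k}\Big).
\]
The number $(-1)^pd_{j,k}\beta_{j,k}^{\,\nu}$ is the residue of
$T^{\nu-1}dT/\prod_i(T-\beta_{i,k})$ at $T=\beta_{j,k}$. For $0\le\nu\le p$,
the only other poles of this form are $T=0$ when $\nu=0$, and $T=\infty$ when
$\nu=p$. The residue theorem gives
\[
\sum_jd_{j,k}\beta_{j,k}^{\,\nu}=
\begin{cases}
-1/\prod_j\beta_{j,k}&(\nu=0),\\
0&(1\le\nu\le p-1),\\
(-1)^p&(\nu=p).
\end{cases}
\]
Hence $\ell(U_r)=0$ for $0\ne r\in\{0,\dots,p-1\}^m$, and
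\[
\ell(U_0)=-\frac1{\kappa P_0},\qquad \ell(U_{(p,\dots,p)})=(-1)^{pm}.
\]
By Theorem \ref{th:M0}, the linear maps $F\mapsto\cM_0F-F$ and
$F\mapsto\kappa\,\ell(F)Y$ therefore agree on the basis $\{U_r\}$. Applying
them to $F_J$, we obtain (1). Since $P_p=(-1)^p$, we also have
\[
\sum_Jh_J=\ell(Y)=P_0\,\ell(U_0)+P_p\,\ell(U_{(p,\dots,p)})
=-\frac1\kappa+(-1)^{p(m-1)},
\]
which is (2).
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
By \eqref{eq:F}, \eqref{eq:PhiG} and $\G(z)\G(1-z)=\pi/\sin\pi z$, we have
\[
\frac{\Phi_J^\G}{F_J}=\prod_j\G(1+e_j)\cdot
\prod_i\frac{\sin\pi(a_i+\mu_J)}{\pi}\cdot
\prod_k\prod_{i\ne j_k}\frac{\pi}{\sin\pi(b_{j_k,k}-b_{i,k})}.
\]
Up to non-zero constants independent of $J$, the second factor is
$\ex(p\mu_J/2)P(\beta_J)$ by \eqref{eq:sin}, and the third is
$\ex(-p\mu_J/2)\,d_J$ by \eqref{eq:d}. Their product is $h_J$.
\end{proof}

\begin{remark}
\begin{enumerate}
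\item Formula \eqref{eq:vcc} does not depend on the normalization
\eqref{eq:PhiG}. Replacing $\Psi$ by $D\Psi$, with $D$ diagonal and invertible,
replaces $M_0$ by $DM_0D^{-1}$ and $V$ by $VD^{-1}$. Formula \eqref{eq:main} is
more precise: it shows that $\{\Phi_J^\G\}$ is itself a vanishing cycle
component basis in the sense of \cite{KMOT2}.
\item The invariance of $H$ is a consequence of \eqref{eq:main}. Let $\vee$
denote the substitution $(a,B)\mapsto(-a,-B)$. Definition \ref{def:h} gives
$\kappa^\vee=1/\kappa$ and $h_J^\vee=-\lambda h_J$. Hence
\[
M_0H\,\tr M_0^\vee-H
=\Big(\kappa-\frac\lambda\kappa-\lambda\sum_Jh_J\Big)H\,\one\,\tr\one\,H=0,
\]
by Proposition \ref{prop:key} (2) and $\lambda^2=\kappa^2$. The identity
$M_kH\,\tr M_k^\vee=H$ for $k\ge1$ is clear.
\end{enumerate}
\end{remark}

\end{document}
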